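# A short proof of the Jin–Zhang theorem on bi-Frobenius quantum complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Zhang determined when a quantum complete intersection admits a bi-Frobenius structure with permutation antipode, and constructed such structures explicitly. We prove their theorem directly from the definitions. One lemma of linear algebra gives both directions. It shows that a graded anti-automorphism of any connected graded Frobenius algebra is an antipode exactly when it fixes the top degree and squares to the Nakayama automorphism.

## 1. Introduction

Let $K$ be any field, and let $\tau$ denote the flip of two tensor factors. Following Doi and Takeuchi [DT], a *bi-Frobenius structure* on a finite-dimensional $K$-algebra $A$ consists of a coalgebra structure $(\Delta,\varepsilon)$, a functional $\phi\in A^*$ and an element $t\in A$. Writing $\Delta(t)=\sum t_1\otimes t_2$, one defines the *antipode* by
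$$S(y)=\sum\phi(t_1y)\,t_2$$
and requires the following.

* **(B1)** $\varepsilon$ is an algebra homomorphism, and $\Delta(1)=1\otimes1$.
* **(B2)** The maps $A\to A^*$, $y\mapsto\phi(-\,y)$, and $A^*\to A$, $f\mapsto\sum f(t_1)t_2$, are bijective.
* **(B3)** $S$ is a unital algebra anti-homomorphism, $\varepsilon S=\varepsilon$, and $\Delta S=(S\otimes S)\tau\Delta$.

The antipode is the composite of the two maps in (B2), so it is bijective.

### The theorem

Let $n\ge2$ and $a_1,\dots,a_n\ge2$, and let $q_{ij}\in K$ satisfy $q_{ii}=q_{ij}q_{ji}=1$. The *quantum complete intersection* is
$$A(\mathbf q,\mathbf a)=K\langle x_1,\dots,x_n\rangle/(x_i^{a_i},\ x_jx_i-q_{ij}x_ix_j).$$
Put $m_i=a_i-1$ and $V=\{v\in\mathbb Z^n:0\le v_i\le m_i\}$. The monomials $x^v=x_1^{v_1}\cdots x_n^{v_n}$, $v\in V$, form the standard basis. A *permutation antipode* is an antipode that permutes this basis up to scalars. A permutation $\pi\in S_n$ is *compatible* if
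$$a_{\pi(i)}=a_i,\qquad q_{\pi(i)\pi(j)}=q_{ji}\qquad\text{for all }i,j.$$

Let $e_i$ be the unit vectors, and let $\pi$ act on $\mathbb Z^n$ by $\pi e_i=e_{\pi(i)}$. For scalars $c_1,\dots,c_n$, write $c^v=\prod_i c_i^{v_i}$. Set
$$h_i=\prod_jq_{ij}^{m_j},\qquad \mathbf q^{\langle u|v\rangle}=\prod_{i<j}q_{ij}^{u_jv_i},\qquad \gamma_\pi(v)=\prod_{j<k}\bigl(\mathbf q^{\langle e_{\pi(k)}|e_{\pi(j)}\rangle}\bigr)^{v_jv_k},\qquad q_\pi=\gamma_\pi(m).$$

**Theorem 1** (Jin–Zhang [JZ2, Theorem 6.1]). *The algebra $A(\mathbf q,\mathbf a)$ admits a bi-Frobenius structure with permutation antipode if and only if there are a compatible $\pi\in S_n$ and $c_1,\dots,c_n\in K$ with*
$$\pi^2=\mathrm{id},\qquad c_ic_{\pi(i)}=h_i\ \ (1\le i\le n),\qquad q_\pi\prod_ic_i^{a_i-1}=1.\tag{1}$$
*In that case, such a structure is obtained as follows. Take $t=x^m$, let $\phi$ be the coefficient of $x^m$, and let $\varepsilon$ be the coefficient of $1$. Put $\Delta(1)=1\otimes1$ and $\Delta(x^v)=x^v\otimes1+1\otimes x^v$ for $v\ne0,m$. The remaining value of $\Delta$ and the antipode are*
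$$\Delta(x^m)=\sum_{v\in V}\frac{c^v\gamma_\pi(v)}{\mathbf q^{\langle m-v|v\rangle}}\;x^{m-v}\otimes x^{\pi v},\qquad S(x^v)=c^v\gamma_\pi(v)\,x^{\pi v}.\tag{2}$$
*In particular, $S(x_i)=c_ix_{\pi(i)}$.*

### Previous work

Jin and Zhang treated the case $\pi=\mathrm{id}$, with $\sqrt{-1}\in K$, in [JZ1]. The only proof of the full theorem that I know of is the one in [JZ2].

That proof obtains necessity from the Doi–Takeuchi theory of integrals, modular elements and Nakayama automorphisms. Along the way it shows that a graded antipode of $A(\mathbf q,\mathbf a)$ squares to the Nakayama automorphism [JZ2, Proposition 4.1]. Ferrer Santos and Haim [FH] give short derivations of the relevant general formulas. For sufficiency, [JZ2] develops identities for the coefficients $\mathbf q^{\langle\pi u|\pi v\rangle}$ and checks (B3) for (2) coefficient by coefficient.

I use the same comultiplication as Jin and Zhang. Its shape already occurs in the Doi–Takeuchi example $K[x]/(x^4)$; see [FH, Observation 2]. The link between $S^2$ and the Nakayama automorphism of a bi-Frobenius algebra is due to [DT]. The Frobenius form and Nakayama automorphism of $A(\mathbf q,\mathbf a)$ were computed by Bergh [B], and the notation $\mathbf q^{\langle u|v\rangle}$ is Oppermann's [O].

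### What is new

The new point is that the relation between $S^2$ and the Nakayama automorphism is *equivalent* to anti-comultiplicativity of $S$ at the top-degree element, provided $S$ fixes that element. This follows from linear algebra alone (Lemma 2). It replaces the structure theory in one direction and the coefficient calculations in the other.

The result is a criterion for all connected graded Frobenius algebras (Theorem 3), and conditions (1) are that criterion written out on generators. Sections 2 and 3 contain the whole proof of Theorem 1 and use no result from the references. Section 4 gives two by-products.

## 2. Which anti-automorphisms are antipodes?

**Lemma 2.** *Let $A$ be a finite-dimensional algebra, and let $\phi\in A^*$ be such that the form $\phi(yz)$ is nondegenerate. Let $T=\sum t_1\otimes t_2\in A\otimes A$ be any tensor for which $S(y)=\sum\phi(t_1y)t_2$ is bijective. Then*
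$$(S\otimes S)\tau T=T\quad\Longleftrightarrow\quad\phi(S^2(y)z)=\phi(zy)\ \text{ for all }y,z\in A.$$

*Proof.* Applying $\mathrm{id}\otimes S^{-1}$ turns the first condition into
$$\sum S(t_2)\otimes t_1=\sum t_1\otimes S^{-1}(t_2).$$
The functionals $r\otimes s\mapsto\phi(rz)\phi(sy)$ span $(A\otimes A)^*$. By the definition of $S$, their values on the two sides are
$$\sum\phi(S(t_2)z)\,\phi(t_1y)=\phi(S^2(y)z),\qquad \sum\phi(t_1z)\,\phi(S^{-1}(t_2)y)=\phi(zy).\qquad\square$$

Now let $A=A_0\oplus\dots\oplus A_d$ be a finite-dimensional graded algebra with $d\ge1$, $A_0=K1$ and $A_d=K\omega\neq0$. Define $\lambda\in A^*$ by $\lambda(\omega)=1$ and $\lambda(A_k)=0$ for $k<d$. We call $A$ *connected graded Frobenius* if the form $\lambda(yz)$ is nondegenerate. The *Nakayama automorphism* $\nu$ is then the linear map determined by
$$\lambda(\nu(y)z)=\lambda(zy).\tag{3}$$
(Some authors give this name to $\nu^{-1}$.)

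Put $M=A_1\oplus\dots\oplus A_{d-1}$. Fix a homogeneous basis $\mathcal B$ containing $1$ and $\omega$, and define its dual basis by $\lambda(b^\vee b')=\delta_{b,b'}$ for $b,b'\in\mathcal B$. Since $\lambda$ pairs $A_{d-k}$ with $A_k$, we have
$$\deg b^\vee=d-\deg b,\qquad 1^\vee=\omega,\qquad\omega^\vee=1.\tag{4}$$

**Theorem 3.** *A graded anti-automorphism $S$ of a connected graded Frobenius algebra $A$ is the antipode of a bi-Frobenius structure if and only if*
$$S(\omega)=\omega\qquad\text{and}\qquad S^2=\nu.\tag{5}$$
*In that case one can take $\phi=\lambda$, $t=\omega$, $\varepsilon$ the projection onto $A_0=K$, and*
$$\Delta(1)=1\otimes1,\qquad\Delta(y)=y\otimes1+1\otimes y\ \ (y\in M),\qquad\Delta(\omega)=\sum_{b\in\mathcal B}b^\vee\otimes S(b).\tag{6}$$

*Proof. Necessity.* Let $(\Delta,\varepsilon,\phi,t)$ be any bi-Frobenius structure with antipode $S$. Elements of positive degree are nilpotent, so $\varepsilon$ kills them. Hence $y\omega=\varepsilon(y)\omega$ for all $y$, and
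$$S(\omega)=\phi(\omega)\sum\varepsilon(t_1)t_2=\phi(\omega)\,t.$$
Since $S(\omega)$ is a nonzero multiple of $\omega$, we get $\phi(\omega)\ne0$ and $t\in K\omega$. Also $\phi(t)=\varepsilon(S(1))=1$. Therefore $S(\omega)=\phi(\omega)t=\phi(t)\omega=\omega$.

Thus $S(t)=t$, and (B3) shows that $(S\otimes S)\tau$ fixes $\Delta(t)$. Lemma 2 gives $\phi(S^2(y)z)=\phi(zy)$. If $y,z$ are homogeneous with degrees adding to $d$, both products lie in $K\omega$, where $\phi=\phi(\omega)\lambda$. So
$$\lambda(S^2(y)z)=\lambda(zy).$$
For all other pairs of degrees, both sides of this equation vanish. Hence $S^2=\nu$.

*Sufficiency.* Assume (5) and define $\Delta$ by (6). By (4),
$$\Delta(\omega)=\omega\otimes1+1\otimes\omega+\sum r\otimes s\qquad\text{with all }r,s\in M.$$
It follows that $\varepsilon$ is a counit. Coassociativity is clear on $K1\oplus M$, and both iterated coproducts of $\omega$ equal
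$$\omega\otimes1\otimes1+1\otimes\omega\otimes1+1\otimes1\otimes\omega+\sum(r\otimes s\otimes1+r\otimes1\otimes s+1\otimes r\otimes s).$$
So we have a coalgebra, and (B1) holds.

The antipode is $y\mapsto\sum_b\lambda(b^\vee y)S(b)=S(y)$. The first map in (B2) and the composite $S$ are bijective, so the second map is bijective too.

Since $S$ is graded and unital, $\varepsilon S=\varepsilon$, and $\Delta S=(S\otimes S)\tau\Delta$ holds on $K1\oplus M$. On $\omega=S(\omega)$, this last identity says that $(S\otimes S)\tau$ fixes $\Delta(\omega)$. By Lemma 2, that is the hypothesis $S^2=\nu$. So (B3) holds. $\square$

## 3. Proof of Theorem 1

Grade $A=A(\mathbf q,\mathbf a)$ by $\deg x_i=1$, and put $\omega=x^m$. Sorting a word in the generators produces one factor $q_{ij}$ each time a letter $x_j$ stands to the left of a letter $x_i$ with $i<j$. Thus
$$x^ux^v=\mathbf q^{\langle u|v\rangle}x^{u+v},\qquad x_{\pi(n)}^{v_n}\cdots x_{\pi(1)}^{v_1}=\gamma_\pi(v)\,x^{\pi v}.\tag{7}$$

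**The Frobenius data.** By (7), $\lambda(x^ux^v)\ne0$ exactly when $u+v=m$. So $A$ is connected graded Frobenius, with
$$(x^v)^\vee=x^{m-v}/\mathbf q^{\langle m-v|v\rangle}.\tag{8}$$
Moving each letter of $x^v$ past each letter of $x^{m-v}$, and using $\prod_{i,j}q_{ij}^{v_iv_j}=1$, gives
$$x^{m-v}x^v=\prod_{i,j}q_{ij}^{v_i(m_j-v_j)}\,x^vx^{m-v}=h^v\,x^vx^{m-v}.$$
Hence $\nu(x^v)=h^vx^v$. That is, $\nu$ is the algebra automorphism $x_i\mapsto h_ix_i$.

**The candidates for $S$.** Let $\pi\in S_n$ and $c_i\in K^\times$. The assignment $x_i\mapsto c_ix_{\pi(i)}$, extended anti-multiplicatively, sends the defining relations to the elements
$$c_i^{a_i}x_{\pi(i)}^{a_i}\qquad\text{and}\qquad c_ic_j\,(q_{\pi(j)\pi(i)}-q_{ij})\,x_{\pi(j)}x_{\pi(i)}$$
of $A$. These all vanish exactly when $a_{\pi(i)}\le a_i$ and $q_{\pi(j)\pi(i)}=q_{ij}$ for all $i,j$. Since $\sum a_{\pi(i)}=\sum a_i$, this means that $\pi$ is compatible. The resulting map $S_{\pi,c}\colon A\to A$ is then onto, so it is a graded anti-automorphism. By (7),
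$$S_{\pi,c}(x^v)=c^v\gamma_\pi(v)\,x^{\pi v},\tag{9}$$
so it permutes the standard basis up to scalars.

Conversely, every anti-automorphism with this property is some $S_{\pi,c}$. Indeed, it preserves the radical $J=(x_1,\dots,x_n)$ and its square, and the only basis monomials in $J\setminus J^2$ are $x_1,\dots,x_n$.

**The criterion.** For $S=S_{\pi,c}$ we have
$$S^2(x_i)=c_ic_{\pi(i)}\,x_{\pi^2(i)},\qquad\nu(x_i)=h_ix_i,\qquad S(\omega)=q_\pi c^m\,\omega.$$
The automorphisms $S^2$ and $\nu$ are equal if and only if they agree on generators. So (5) is exactly (1), and (1) itself forces $c_i\neq0$. Theorem 3 now gives the asserted equivalence. Substituting (8) and (9) into (6) gives the explicit structure (2). $\blacksquare$

## 4. Two by-products

Jin and Zhang eliminate the scalars $c_i$ in four separate settings: symmetric algebras, characteristic $2$, and characteristic different from $2$ with or without $\sqrt{-1}\in K$ [JZ2, Corollaries 6.7 and 6.8, Theorems 7.3 and 7.4]. Criterion (5) handles these together.

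**Corollary 4.** *Over any field, $A(\mathbf q,\mathbf a)$ admits a bi-Frobenius structure with permutation antipode if and only if there is a compatible $\pi$ with $\pi^2=\mathrm{id}$ such that:*

* **(a)** *$h_i^2=1$ for all $i$, and $h_i$ is a square in $K$ whenever $\pi(i)=i$;*
* **(b)** *some fixed point $i$ of $\pi$ has $a_i$ even, or $\prod_{i<\pi(i)}h_i^{a_i-1}=1$.*

*Proof.* Fix a compatible $\pi$ with $\pi^2=\mathrm{id}$. Compatibility gives $h_{\pi(i)}=h_i^{-1}$, so the equations $c_ic_{\pi(i)}=h_i$ are solvable exactly when (a) holds. Take a solution and put $S=S_{\pi,c}$, so that $S^2=\nu$. Setting $y=\omega$ and $z=1$ in (3) shows that $\nu(\omega)=\omega$. Hence $S(\omega)=\pm\omega$. We must show that the sign $+$ can be achieved exactly when (b) holds.

If some fixed point $i$ has $a_i$ even, replacing $c_i$ by $-c_i$ gives another solution and negates $S(\omega)$. So the sign $+$ can be achieved.

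Otherwise, define $v\in V$ by $v_i=m_i$, $m_i/2$ or $0$ according as $i<\pi(i)$, $i=\pi(i)$ or $i>\pi(i)$. Then $v+\pi v=m$, so $w=x^vS(x^v)$ is a nonzero multiple of $\omega$. Moreover,
$$S(w)=S^2(x^v)S(x^v)=h^vw.$$
For a fixed point $i$ we have $q_{i\pi(j)}=q_{ji}$, and so $h_i=\prod_j(q_{ij}q_{i\pi(j)})^{v_j}=1$. The sign is therefore $h^v=\prod_{i<\pi(i)}h_i^{m_i}$, whichever solution was chosen. $\square$

The proof of Theorem 3 also characterizes the existence of bi-Frobenius structures with no restriction on the antipode. This applies in particular to every quantum complete intersection.

**Corollary 5.** *A connected graded Frobenius algebra generated in degree $1$ admits a bi-Frobenius structure if and only if it has a graded anti-automorphism satisfying (5).*

*Proof.* Sufficiency is Theorem 3. Conversely, any antipode $S$ preserves the powers $A_{\ge k}$ of the radical. So it induces a graded anti-automorphism $S_0$, with $S(y)-S_0(y)\in A_{>k}$ for $y\in A_k$.

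Since $S(A_d)=A_d$, the necessity argument of Theorem 3 still gives $S(\omega)=\omega$, $\phi(\omega)\ne0$ and $\phi(S^2(y)z)=\phi(zy)$. For homogeneous $y,z$ with degrees adding to $d$, we have $S^2(y)z=S_0^2(y)z$. Hence $S_0(\omega)=\omega$ and, as before, $S_0^2=\nu$. $\square$

## References

[B] P. A. Bergh, *Ext-symmetry over quantum complete intersections*, Arch. Math. (Basel) 92 (2009), 566–573.

[DT] Y. Doi and M. Takeuchi, *BiFrobenius algebras*, in: New Trends in Hopf Algebra Theory, Contemp. Math. 267, Amer. Math. Soc., 2000, 67–97.

[FH] W. Ferrer Santos and M. Haim, *Radford's formula for biFrobenius algebras and applications*, arXiv:math/0606572.

[JZ1] H. Jin and P. Zhang, *Bi-Frobenius algebra structure on quantum complete intersections*, arXiv:2208.05687.

[JZ2] H. Jin and P. Zhang, *Bi-Frobenius quantum complete intersections with permutation antipodes*, Comm. Algebra (2025); arXiv:2309.01485. Statement numbers refer to the arXiv version.

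[O] S. Oppermann, *Hochschild cohomology and homology of quantum complete intersections*, Algebra Number Theory 4 (2010), 821–838.
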